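\documentclass[12pt]{article}
\usepackage{amsmath,bm}
\newcommand{\ba}{\bm{a}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bS}{\bm{S}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{An Exact Relation between the Self-field\\
of a Point Charge and the Unruh Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirayama and Hara averaged the stress-energy tensor of the retarded field
around a point charge. For uniform acceleration and circular motion, they
found that its finite part has the order of magnitude of $\pi\alpha$ times
the vacuum stress of Hacyan and Sarmiento ($\alpha=e^2/\hbar c$). We
replace this estimate by exact statements for arbitrary world lines. We
first obtain both tensors in closed form and determine all the values which
the self-stress can take under local covariant averages over spacelike
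separated points. No such average gives a positive multiple of the vacuum
stress for all motions. We then evaluate the field in the radar frame of the
charge and include the red shift. For every world line, at every distance and
in every direction, the energy density formed from the retarded and advanced
fields is exactly $2\pi\alpha/3$ times the point-split vacuum energy density.
After averaging over rotations about the line of sight and over directions,
the same holds for the whole tensor. The ordinary retarded tensor, red-shifted
and averaged over directions only, satisfies this identity if and only if the
radiation reaction force vanishes. For uniform acceleration it gives an
isotropic Planck spectrum at the Unruh temperature, with no adjustable
parameter.
\end{abstract}

\newpage

\section{Introduction}

An observer with constant proper acceleration $a$ finds the Minkowski vacuum
to be thermal, with temperature $a/2\pi$~\cite{Unruh,CHM}. This is the Unruh
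effect. Along other world lines the vacuum correlations are also modified,
though in general they are not thermal. Hacyan and Sarmiento~\cite{HS}
described the modification by a stress-energy tensor, obtained by splitting
the points of the electromagnetic correlation function along the world line.
It represents isotropic radiation for uniform acceleration, and it contains
an energy flux for circular motion. Mane~\cite{Mane} argued that this flux,
coupled to a charge through the fine structure constant $\alpha$, has the
magnitude needed to account for synchrotron loss.

Several connections between the Unruh effect and the classical field of a
charge are known for uniform acceleration. Higuchi, Matsas and
Sudarsky~\cite{HMS} expressed bremsstrahlung as the exchange of zero-energy
Rindler photons with the thermal bath, and Landulfo, Fulling and
Matsas~\cite{LFM} built the classical radiation of a scalar source from the
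corresponding modes. Barut and Dowling~\cite{BD} attributed the thermal
response of a detector to its self-field, and Lin~\cite{Lin} looked for a
classical counterpart of the effect in the Fourier transform of the field of
the charge.

The work closest to ours is that of Hirayama and Hara~\cite{HH}, who compared
the stress-energy tensors themselves. They averaged the tensor of the retarded
field over a small sphere, as Teitelboim~\cite{T71} had averaged the field,
and called the finite part the self-stress. For uniform acceleration and
circular motion it contains the same powers of the parameters as the vacuum
stress, but the coefficients differ, some of them in sign. Their trial
calculation of a spectrum gave two Planck factors with an arbitrary
temperature scale. They left open whether an exact relation lies behind the
resemblance, and we know of no later answer.

In this paper we answer the question for every smooth timelike world line.
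The answer has a negative and a positive part. The self-stress is specified
by nine numerical coefficients. Eight of them can be changed at will by
deforming the sphere, and the ninth always has the sign opposite to that in
the vacuum stress. Thus no average of this kind gives agreement. An exact
relation appears, however, on the sphere in which the light cones of the two
split points intersect. If the field on this sphere is red-shifted to the
position of the charge, the point-split vacuum stress is recovered with the
universal factor $2\pi\alpha/3$
[Eqs.~(\ref{main1}) and (\ref{main2})]. The relation holds at finite
separation, so that it covers the divergent terms, the finite part and the
spectrum together. For uniform acceleration only the retarded field is needed.
For general motion we also use the advanced field and, for components other
than the energy density, an average over rotations about the line of sight.

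Section~\ref{S2} recalls the two stresses and gives the vacuum stress for
arbitrary motion. Section~\ref{S3} contains the negative part. In
section~\ref{S4} we write the fields in the radar frame, and in
section~\ref{S5} we derive the exact relations, whose meaning is discussed in
section~\ref{S6}. The longer expansions are in Appendix~A, and Appendix~B
treats conformally flat spacetimes. The units are Gaussian with $c=\hbar=1$,
so that $\alpha=e^2$, and the signature is $(+,-,-,-)$.

\section{Vacuum stress and the work of Hirayama and Hara}
\label{S2}

\subsection{Vacuum stress for arbitrary motion}

Let $z(\tau)$ be a smooth timelike world line with proper time $\tau$ and
velocity $u=\dot z$. For $\sigma>0$ we define a length $r$ and a unit timelike
vector $U$ by
\begin{equation}
X=z(\tau+\sigma/2)-z(\tau-\sigma/2)=2rU .
\label{chord}
\end{equation}
The vacuum expectation value of the Maxwell stress-energy tensor, with its two
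field operators placed at the ends of this chord, is (Ref.~\cite{HS}; see also
section~2.1 of Ref.~\cite{HH})
\begin{equation}
V^{\mu\nu}(\tau,\sigma)
=\frac{4X^\mu X^\nu-\eta^{\mu\nu}X\cdot X}{\pi^2(X\cdot X)^3}
=\frac{4U^\mu U^\nu-\eta^{\mu\nu}}{16\pi^2r^4}.
\label{V}
\end{equation}
The vacuum stress $T_{\rm vac}^{\mu\nu}$ is the term of order $\sigma^0$ in
$V^{\mu\nu}$. Its spectrum, including the zero-point part, is defined by
extending $V$ as an even function of $\sigma$ and setting
\begin{equation}
\tilde V^{\mu\nu}(\tau,\omega)=\frac1{2\pi}\int_{-\infty}^\infty d\sigma\,
e^{i\omega\sigma}\left[V^{\mu\nu}(\tau,\sigma-i0)+V^{\mu\nu}(\tau,\sigma+i0)\right],
\qquad \omega>0 .
\label{spec}
\end{equation}
For uniform acceleration it is
\begin{equation}
\tilde V^{\mu\nu}=\frac{4u^\mu u^\nu-\eta^{\mu\nu}}{3\pi^2}\,
\omega(\omega^2+a^2)\left[\frac12+\frac1{e^{2\pi\omega/a}-1}\right].
\label{Vplanck}
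\end{equation}

Let us evaluate $T_{\rm vac}$ in general. (For the point-split energy density
of a scalar field on stationary world lines, see Ref.~\cite{FT}.) We denote by
$\ba$ the components of the acceleration in a Fermi-Walker transported rest
frame, and by primes their derivatives with respect to $\tau$. We abbreviate
\begin{equation}
A=\ba\cdot\ba,\qquad P=\ba\cdot\ba',\qquad Q=\ba'\cdot\ba',\qquad
R=\ba\cdot\ba''.
\end{equation}
The radiation reaction force of the Lorentz-Dirac equation~\cite{Dirac} is
$\bm f=\frac23e^2\ba'$. The spatial axes of the frame satisfy
$\dot e_i=a_iu$, and repeated differentiation gives, in the rest frame,
\begin{align}
z^{(2)}&=(0,\ \ba),\qquad z^{(3)}=(A,\ \ba'),\qquad
z^{(4)}=(3P,\ \ba''+A\ba),\nonumber\\
z^{(5)}&=(A^2+4R+3Q,\ \ba'''+A\ba'+5P\ba).
\label{derivs}
\end{align}
From $X=\sigma u+\sigma^3z^{(3)}/24+\sigma^5z^{(5)}/1920+O(\sigma^7)$ we
obtain, with errors of order $\sigma^6$,
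\begin{align}
(2r/\sigma)^2&=1+\frac{A}{12}\sigma^2+\frac{2A^2+3R+Q}{720}\sigma^4,\nonumber\\
(\sigma/2r)^4&=1-\frac{A}{6}\sigma^2+\frac{11A^2-6R-2Q}{720}\sigma^4,\nonumber\\
\bm U&=\frac{\ba'}{24}\sigma^2+
\left[\frac{\ba'''+A\ba'+5P\ba}{1920}-\frac{A\ba'}{576}\right]\sigma^4 .
\label{Uexp}
\end{align}

A symmetric traceless tensor is specified by its energy density $\cE=T^{00}$,
its flux $S^i=T^{0i}$ and its anisotropic stress
$\Pi^{ij}=T^{ij}-\frac13\cE\delta^{ij}$. We write $\{\bm b\,\bm c\}$ for the
symmetric trace-free part of $b^ic^j$. Substitution of Eq.~(\ref{Uexp}) and
$(U^0)^2=1+\bm U^2$ into Eq.~(\ref{V}) gives
\begin{gather}
\cE_{\rm vac}=\frac{33A^2-18R-Q}{720\pi^2},\qquad
\bS_{\rm vac}=\frac{3\ba'''-47A\ba'+15P\ba}{1440\pi^2},\nonumber\\
\Pi_{\rm vac}=\frac{\{\ba'\ba'\}}{144\pi^2}.
\label{vac}
\end{gather}

\subsection{The self-stress of Hirayama and Hara}

Let
\begin{equation}
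T_{\rm ret}^{\mu\nu}=\frac1{4\pi}\left(F^{\mu\alpha}F_\alpha{}^{\nu}
-\frac14\eta^{\mu\nu}F_{\alpha\beta}F^{\beta\alpha}\right)
\label{T}
\end{equation}
be the tensor of the retarded field of a charge $e$ moving on $z(\tau)$. We
use the rest frame at $\tau$, with the charge at the origin, and denote by a
bar the uniform average over a unit vector $\bn$. The self-stress
$T_{\rm self}$ of Ref.~\cite{HH} is the term of order $\epsilon^0$ in
$\overline{T_{\rm ret}(0,\epsilon\bn)}$. For uniform acceleration along the
third axis, the comparison made there is between
\begin{equation}
T_{\rm self}=\frac{\pi\alpha\,a^4}{4480\pi^2}\,{\rm diag}(105,101,101,-97),
\qquad
T_{\rm vac}=\frac{11a^4}{720\pi^2}\,{\rm diag}(3,1,1,1).
\label{HHuni}
\end{equation}
The other case treated there is circular motion with speed $v$, angular
velocity $\Omega$ and $\gamma=(1-v^2)^{-1/2}$. With the first axis pointing
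outward and the second along the motion, it corresponds to
\begin{gather}
\ba=-\gamma^2\Omega v\,(1,0,0),\qquad \ba'=-\gamma^4\Omega^2v\,(0,1,0),
\nonumber\\
\ba''=-\gamma^4\Omega^2\ba,\qquad \ba'''=-\gamma^4\Omega^2\ba'.
\label{circ}
\end{gather}

\section{Angular averages of the retarded stress}
\label{S3}

\subsection{Self-stress for arbitrary motion}

The average which defines $T_{\rm self}$ can be carried out without specifying
the world line. The calculation is given in Appendix~A.1, and the result is
\begin{align}
\cE_{\rm self}&=\frac{e^2}{1152\pi}\left(27A^2+60R+88Q\right),\nonumber\\
\bS_{\rm self}&=\frac{e^2}{480\pi}\left(-10\ba'''-71A\ba'+53P\ba\right),
\nonumber\\
\Pi_{\rm self}&=-\frac{e^2}{4\pi}\left(\frac{99}{560}A\{\ba\ba\}
+\frac{143}{120}\{\ba\ba''\}+\frac{31}{36}\{\ba'\ba'\}\right).
\label{self}
\end{align}
For constant $\ba$, Eqs.~(\ref{vac}) and (\ref{self}) reduce to
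Eq.~(\ref{HHuni}). With Eq.~(\ref{circ}) they reproduce all the components
given for circular motion in Eqs.~(23) and (59) of Ref.~\cite{HH}.

The disagreement found in those two examples is general. We show in
Appendix~A.2 that {\it if $T_{\rm self}$ is a positive constant multiple of
$T_{\rm vac}$ during an interval of proper time, then the motion is inertial
during that interval.}

\subsection{Other rules of averaging}
\label{rules}

Hirayama and Hara remarked that the choice of average is artificial. Let us
therefore find what other choices can give. By a rule of averaging we mean an
expression
\begin{equation}
\int d{\cal P}(y)\;W\;T^{\mu\nu}_{\rm ret}(\epsilon Y)
\label{rule}
\end{equation}
of the following kind. The probability measure ${\cal P}$ is invariant under
spatial rotations and reflections, and has compact support in the spacelike
region $|y^0|<|\bm y|$. The scalar weight $W$ and the point $Y$ are smooth
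functions of $y$ and of the dimensionless vectors $\epsilon\ba$,
$\epsilon^2\ba'$, $\epsilon^3\ba''$ and $\epsilon^4\ba'''$. They are covariant
under rotations and reflections, and reduce to $W=1$ and $Y=y$ when these
vectors vanish. Further corrections of order $\epsilon^5$ may be allowed, since
they do not affect the finite part. This class includes deformed, displaced and
weighted spheres, and shells of finite thickness.

The quantity $\epsilon^4T_{\rm ret}(\epsilon Y)$ is the tensor at $Y$ of a
charge on the rescaled world line $s\mapsto z(\tau+\epsilon s)/\epsilon$. Since
$Y$ stays away from this line, the retarded time and the field are smooth in
$\epsilon$ at $\epsilon=0$. Hence the term of order $\epsilon^0$ in
Eq.~(\ref{rule}) is $e^2$ times a covariant polynomial in $\ba,\ba',\ldots$ of
dimension $(\mbox{length})^{-4}$. Listing these polynomials, we find that it
has the form
\begin{align}
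\cE&=e^2\left(c_1A^2+c_2R+c_3Q\right),\nonumber\\
\bS&=e^2\left(\kappa\,\ba'''+c_4A\ba'+c_5P\ba\right),\nonumber\\
\Pi&=e^2\left(c_6A\{\ba\ba\}+c_7\{\ba\ba''\}+c_8\{\ba'\ba'\}\right),
\label{nine}
\end{align}
where the nine numbers depend only on the rule.

The coefficient $\kappa$ is determined by the approximation linear in the
velocity $\bm v$ of the charge. A charge at rest has no flux anywhere, so the
variations of $W$ and $Y$ do not contribute to $\bS$ in this approximation. At
the point $x=d\,(\zeta,\bn)$ the magnetic field is
$e\,(\bm v+d\,\dot{\bm v})\times\bn/d^2$, with $\bm v$ evaluated at the time
$d(\zeta-1)$. Combining it with the Coulomb field and expanding $\bm v$, we have
\begin{equation}
\bS=\frac{e^2}{4\pi}\left[\frac{\zeta\,\ba}{d^3}
+\frac{(\zeta^2-1)\ba'}{2d^2}+\frac{(\zeta-1)^2(\zeta+2)\ba''}{6d}
+\frac{g(\zeta)\ba'''}{24}\right]_\perp+O(d),
\label{linear}
\end{equation}
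where $g(\zeta)=(\zeta-1)^3(\zeta+3)$ and $\perp$ denotes the part orthogonal
to $\bn$. The average over $\bn$ gives a factor $2/3$, so that
\begin{equation}
\kappa=\frac1{144\pi}\int d{\cal P}(y)\;g\!\left(y^0/|\bm y|\right).
\label{kappa}
\end{equation}
On $-1<\zeta<1$ the function $g$ increases from $-16$ to $0$. Therefore
\begin{equation}
-\frac1{9\pi}<\kappa<0 .
\label{range}
\end{equation}

There is no other restriction. To see this, take $W=1$ and let ${\cal P}$ be
uniform on the sphere $y=(\zeta,\bn)$, with $\zeta$ chosen to give the desired
$\kappa$. We deform the sphere by setting
\begin{equation}
Y=\left[1+\epsilon^2\left(h_1A+h_2(\bn\cdot\ba)^2\right)
+\epsilon^4\left(H_0+H_{ij}n^in^j\right)\right]y ,
\end{equation}
where $h_1$ and $h_2$ are numbers, and $H_0$ and $H_{ij}$ are arbitrary
expressions of the form of $\cE/e^2$ and $\Pi/e^2$ in Eq.~(\ref{nine}). The
term of order $\epsilon^m$ in $T_{\rm ret}(\epsilon y)$ is then multiplied by
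the $m$-th power of the square bracket. The flux has no term of order
$\epsilon^{-4}$. Its term of order $\epsilon^{-2}$ is that of
Eq.~(\ref{linear}) plus terms quadratic in $\ba$, which are odd in $\bn$ by
reflection covariance and drop out. The finite flux thus changes by
\begin{equation}
\frac{e^2(1-\zeta^2)}{4\pi}\left[\frac23h_1A\ba'
+\frac2{15}h_2\left(2A\ba'-P\ba\right)\right],
\end{equation}
and $c_4$ and $c_5$ can be given any values. The terms $H_0$ and $H_{ij}$ act
only on the Coulomb stress. They leave the flux unchanged, and add
$-e^2H_0/2\pi$ to $\cE$ and $2e^2H_{ij}/15\pi$ to $\Pi^{ij}$. They can
therefore be used to fix the remaining six coefficients.

We conclude that {\it the finite parts obtainable from the rules (\ref{rule})
are exactly the tensors (\ref{nine}) which satisfy Eq.~(\ref{range}).} In the
vacuum stress the coefficient of $\ba'''$ is $+1/480\pi^2$. Hence no rule gives
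a positive multiple of the vacuum stress for all motions. The failure occurs
already for slow circular motion, in which $\ba'''$ dominates and the two
fluxes point in opposite directions.

\section{Retarded and advanced fields in the radar frame}
\label{S4}

The vacuum expression (\ref{V}) depends on two points of the world line. A
field point $x$ also determines two such points, the retarded point $z(\tau_-)$
and the advanced point $z(\tau_+)$. We work in the region off the world line
where both exist, and set
\begin{equation}
\tau=\tfrac12(\tau_++\tau_-),\qquad \sigma=\tau_+-\tau_- .
\end{equation}
Then $\tau$ and $\sigma/2$ are the radar time and the radar distance which an
observer moving with the charge assigns to $x$~\cite{radar}. Quantities
evaluated at $\tau_\pm$ carry the subscript $\pm$. We define
\begin{equation}
k=x-z_-,\qquad l=z_+-x,\qquad \rho_-=k\cdot u_-,\qquad \rho_+=l\cdot u_+ .
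\end{equation}
The vectors $k$ and $l$ are null, and their sum is the chord $X$ of
Eq.~(\ref{chord}). Therefore
\begin{equation}
k=r(U+n),\qquad l=r(U-n),\qquad n\cdot U=0,\qquad n\cdot n=-1 .
\label{kl}
\end{equation}
The points with given $\tau$ and $\sigma$ thus form a round sphere of radius
$r$ in the rest frame of $U$, whatever the motion. We call it a radar sphere.
From now on $n=(0,\bn)$ in that frame, and the bar denotes the uniform average
over the radar sphere.

Differentiating $k\cdot k=l\cdot l=0$, we get $\partial\tau_-=k/\rho_-$ and
$\partial\tau_+=l/\rho_+$. Since $k\cdot l=2r^2$, the lapse $N$ of the radar
time is given by
\begin{equation}
N^{-2}=\partial\tau\cdot\partial\tau
=\tfrac12\,\partial\tau_+\cdot\partial\tau_-=\frac{r^2}{\rho_+\rho_-}.
\label{N}
\end{equation}
The unit vector $w=N\partial\tau$ satisfies $w\cdot\partial\tau_\pm=1/N$. It is
therefore the velocity of an observer who stays at a fixed radar distance. The
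same equations give $k\cdot u_-=N\,k\cdot w$ and $l\cdot u_+=N\,l\cdot w$. For
light exchanged in either direction, the frequency at the charge is $N$ times
that measured by this observer. As in Tolman's law for a static spacetime, we
refer an energy density to the position of the charge by multiplying it by
$N^4$.

Next we calculate the fields. The retarded and advanced potentials are
$eu_-/\rho_-$ and $eu_+/\rho_+$, and
\[
\partial\rho_-=u_-+(k\cdot\ddot z_--1)\,k/\rho_-,\qquad
\partial\rho_+=-u_++(l\cdot\ddot z_++1)\,l/\rho_+ .
\]
With $(k\wedge u)^{\mu\nu}=k^\mu u^\nu-k^\nu u^\mu$, it follows that
\begin{equation}
F_-=\frac e{\rho_-^2}\,k\wedge
\left[\ddot z_-+\frac{1-k\cdot\ddot z_-}{\rho_-}u_-\right],\qquad
F_+=\frac e{\rho_+^2}\,l\wedge
\left[\ddot z_+-\frac{1+l\cdot\ddot z_+}{\rho_+}u_+\right].
\label{LW}
\end{equation}
We introduce
\begin{gather}
b_\pm=\ddot z_\pm\pm\frac{U-(U\cdot u_\pm)u_\pm}{r},\label{b}\\
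\beta_-=b_--\frac{k\cdot b_-}{\rho_-}u_-,\qquad
\beta_+=b_+-\frac{l\cdot b_+}{\rho_+}u_+ .\nonumber
\end{gather}
Because $k\cdot U=l\cdot U=r$, the square brackets in Eq.~(\ref{LW}) are
$\beta_-+U/r$ and $\beta_+-U/r$. Hence
\begin{equation}
F_-=\frac e{\rho_-^2}\left(n\wedge U+k\wedge\beta_-\right),\qquad
F_+=\frac e{\rho_+^2}\left(n\wedge U+l\wedge\beta_+\right).
\label{split}
\end{equation}
The idea of separating a part linear in a relative acceleration, here $b_\pm$,
is taken from Hirayama's treatment of the Rindler frame~\cite{H01}, which
extends Teitelboim's splitting~\cite{T70}; see also Ref.~\cite{FK}.

Since $k\cdot\beta_-=0$, the vector $\beta_-$ is the sum of a multiple of $k$,
which does not contribute to Eq.~(\ref{split}), and a vector tangent to the
sphere. The same holds for $\beta_+$ and $l$. We write the tangent parts as
$-\bt_\pm/r$. In the rest frame of $U$ the fields are then
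\begin{equation}
\bE_\pm=\frac e{\rho_\pm^2}\,(\bn+\bt_\pm),\qquad
\bB_\pm=\mp\frac e{\rho_\pm^2}\,\bn\times\bt_\pm,\qquad \bn\cdot\bt_\pm=0 .
\label{EB}
\end{equation}
Each is a radial electric field plus a transverse wave, which is outgoing for
$F_-$ and incoming for $F_+$. No approximation has been made.

\section{Evaluation of the red-shifted self-stress}
\label{S5}

\subsection{Arbitrary motion}

The vacuum expression is symmetric in its two points. We therefore first
consider the tensor in which one of the fields in Eq.~(\ref{T}) is retarded
and the other advanced,
\begin{equation}
M^{\mu\nu}=\frac1{8\pi}\left(F_-^{\mu\alpha}F_{+\alpha}{}^{\nu}
+F_+^{\mu\alpha}F_{-\alpha}{}^{\nu}
-\frac12\eta^{\mu\nu}F_{-\alpha\beta}F_+^{\beta\alpha}\right).
\end{equation}
Wheeler and Feynman~\cite{WF} used this combination for the fields of distinct
charges. It equals $T_{\rm ret}$ wherever $F_+=F_-$. Its components follow from
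the usual ones by symmetrizing each product, for example
$M^{00}=(\bE_-\cdot\bE_++\bB_-\cdot\bB_+)/8\pi$.

By Eq.~(\ref{EB}), all components contain the factor
$e^2/(8\pi\rho_+^2\rho_-^2)$. By Eq.~(\ref{N}), multiplication by $N^4$ turns
it into
\begin{equation}
C=\frac{e^2}{8\pi r^4},
\end{equation}
which is constant on the sphere. Using
\[
(\bn\times\bt_+)^i(\bn\times\bt_-)^j+(i\leftrightarrow j)
=2(\bt_+\cdot\bt_-)(\delta^{ij}-n^in^j)-t_+^it_-^j-t_-^it_+^j,
\]
we find, in the rest frame of $U$,
\begin{align}
N^4M^{00}&=C,\qquad\qquad N^4M^{0i}=C\,(t_+^i-t_-^i),\nonumber\\
N^4M^{ij}&=C\Big[\delta^{ij}-2n^in^j-n^i(t_+^j+t_-^j)-(t_+^i+t_-^i)n^j
\nonumber\\
&\qquad\quad-2\Big(t_+^it_-^j+t_-^it_+^j
-(\bt_+\cdot\bt_-)(\delta^{ij}-n^in^j)\Big)\Big].
\label{M}
\end{align}
The electric and magnetic contributions of the two waves have cancelled in the
energy density. The radial flux is zero and the radial stress is $-C$. Thus, on
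the plane spanned by $U$ and $n$, the tensor $N^4M_{\mu\nu}$ equals
$C\eta_{\mu\nu}$. The velocity $w$ lies in this plane, and Eq.~(\ref{V}) gives
$V_{\mu\nu}U^\mu U^\nu=3/(16\pi^2r^4)$. We obtain
\begin{equation}
N^4M_{\mu\nu}w^\mu w^\nu=\frac{2\pi\alpha}3\,V_{\mu\nu}U^\mu U^\nu .
\label{main1}
\end{equation}
{\it This holds for every world line and at every point of every radar sphere.}
It involves no average, no expansion and no subtraction.

To obtain the other components, we average a tensor at $x$ over the rotations
which leave $U$ and $n$ fixed, that is, over rotations about the line of sight.
We denote the result by the superscript ``ax''. In Eq.~(\ref{M}), the terms
containing $\bt_\pm$ are vectors or trace-free tensors in the tangent plane, so
they average to zero. Therefore
\begin{equation}
N^4(M^{\rm ax})^{\mu\nu}=C\left(2U^\mu U^\nu-2n^\mu n^\nu-\eta^{\mu\nu}\right).
\label{Max}
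\end{equation}
With $\overline{n^\mu n^\nu}=\frac13(U^\mu U^\nu-\eta^{\mu\nu})$, the average
over the sphere is $\frac13C(4U^\mu U^\nu-\eta^{\mu\nu})$, that is,
\begin{equation}
\overline{N^4(M^{\rm ax})^{\mu\nu}}=\frac{2\pi\alpha}3\,V^{\mu\nu}(\tau,\sigma).
\label{main2}
\end{equation}
{\it This holds for every world line and for all $\tau$ and $\sigma>0$.} In
particular, the finite part of the left-hand side is $2\pi\alpha/3$ times
Eq.~(\ref{vac}), and its spectrum is $2\pi\alpha/3$ times Eq.~(\ref{spec}).

The axial average cannot be replaced by a different scalar weight. Indeed, the
linearized flux of $M$ is the mean of the retarded and advanced fluxes, and
time reversal shows that $g(\zeta)$ in Eq.~(\ref{kappa}) is then replaced by
$[g(\zeta)+g(-\zeta)]/2$. This is again negative, so the obstruction of
section~\ref{rules} applies to $M$ as well.

\subsection{The retarded field alone}

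From Eq.~(\ref{EB}) we have, in the rest frame of $U$,
\begin{align}
T_{\rm ret}^{00}&=\frac{e^2}{8\pi\rho_-^4}\left(1+2\bt_-^2\right),\qquad
T_{\rm ret}^{0i}=\frac{e^2}{8\pi\rho_-^4}\left(2\bt_-^2n^i-2t_-^i\right),
\nonumber\\
T_{\rm ret}^{ij}&=\frac{e^2}{8\pi\rho_-^4}\left(\delta^{ij}-2n^in^j
-2n^it_-^j-2t_-^in^j+2\bt_-^2n^in^j\right).
\label{Tret}
\end{align}
For small $\sigma$ we insert
$X=\sigma u_\pm\mp\frac12\sigma^2\ddot z_\pm+\frac16\sigma^3z^{(3)}_\pm
+O(\sigma^4)$ and $U/r=2X/(X\cdot X)$ into Eq.~(\ref{b}). This gives
$b_\pm=\pm\frac13\sigma\,(0,\ba')+O(\sigma^2)$. Since $u_\pm=U+O(\sigma)$, it
follows that
\begin{equation}
\bt_\pm=\mp\tfrac23r^2\ba'_\perp+O(r^3),\qquad \rho_\pm=r+O(r^2).
\label{t}
\end{equation}
The red-shifted flux, averaged over the sphere, is therefore
\begin{equation}
\overline{N^4T_{\rm ret}^{0i}}=-\frac{e^2a'^i}{9\pi r^2}+O(r^{-1})
=-\frac{f^i}{6\pi r^2}+O(r^{-1}).
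\label{force}
\end{equation}
In the same frame $V^{0i}=0$. Hence $\overline{N^4T_{\rm ret}}$ can be
proportional to $V$ for all small $\sigma$ only if $\bm f(\tau)=0$.

Conversely, suppose that $\bm f=0$ between $\tau_-$ and $\tau_+$. Then $\ba$ is
constant there, and we may take $\tau=0$ and
$z(s)=a^{-1}(\sinh as,0,0,\cosh as)$. (Inertial motion is the trivial case
$N=1$, $\bt_\pm=0$.) With $\chi=a\sigma/2$, we have
\begin{gather}
U=u,\qquad r=a^{-1}\sinh\chi,\qquad u_\pm=(\cosh\chi,0,0,\pm\sinh\chi),
\nonumber\\
b_\pm=0,\qquad \rho_+=\rho_-=r(\cosh\chi+n^3\sinh\chi).
\label{hyp}
\end{gather}
Thus $F_+=F_-$ and $T_{\rm ret}=M=M^{\rm ax}$, and Eq.~(\ref{main2}) becomes
\begin{equation}
\overline{N^4T_{\rm ret}^{\mu\nu}}=\frac{2\pi\alpha}3\,V^{\mu\nu}(\tau,\sigma).
\label{main3}
\end{equation}
We have shown that {\it Eq.~(\ref{main3}) holds for all pairs of points on a
segment of the world line if and only if the radiation reaction force vanishes
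on that segment.}

There is also an exact relation for the retarded field in arbitrary motion. In
place of $N$ we use the one-way Doppler factor $D=\rho_-/r$ between the
emitting charge and the frame of the sphere. Taking the axial and spherical
averages of Eq.~(\ref{Tret}), we obtain
\begin{equation}
\overline{D^4(T_{\rm ret}^{\rm ax})^{\mu\nu}}
=\frac{2\pi\alpha}3\,V^{\mu\nu}+\overline{D^4L^{\mu\nu}},\qquad
L^{\mu\nu}=-\frac{e^2\,\beta_-\cdot\beta_-}{4\pi\rho_-^4}\,k^\mu k^\nu .
\label{main4}
\end{equation}
Here $L^{\mu\nu}$ is the usual tensor of Larmor radiation~\cite{T70}, with the
acceleration replaced by $b_-$. The retarded stress is thus the sum of the
vacuum term and a radiation term of non-negative energy. By Eq.~(\ref{t}), the
latter tends to
$(e^2/9\pi)\,\overline{(\ba'_\perp)^2(u+n)^\mu(u+n)^\nu}$ as $\sigma\to0$, and
this carries no flux in the rest frame of the charge. The finite flux in
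Eq.~(\ref{main4}) is therefore exactly $(2\pi\alpha/3)\bS_{\rm vac}$ for every
world line.

\subsection{Uniform acceleration and circular motion}

Let us return to the two motions of Ref.~\cite{HH}. For uniform acceleration,
Eq.~(\ref{hyp}) shows that $N=ax^3$ on the plane $x^0=0$, which is the ordinary
red-shift factor of the Rindler frame. Equation~(\ref{main3}) reads
\begin{equation}
\overline{N^4T_{\rm ret}^{\mu\nu}}
=\frac{e^2a^4}{24\pi\sinh^4(a\sigma/2)}\left(4u^\mu u^\nu-\eta^{\mu\nu}\right).
\end{equation}
In this special case the dependence on $\sigma$ reflects the known Coulomb law
of hyperbolic space, which is the optical geometry of the Rindler frame (see
Ref.~\cite{GW}). By Eq.~(\ref{Vplanck}), the spectrum is
\begin{equation}
\frac{2e^2}{9\pi}\left(4u^\mu u^\nu-\eta^{\mu\nu}\right)
\omega(\omega^2+a^2)\left[\frac12+\frac1{e^{2\pi\omega/a}-1}\right].
\end{equation}
It has a single Planck factor, with temperature $a/2\pi$, and the same factor
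$\omega^2+a^2$ as the quantized field. The scale of the temperature is fixed
because $\sigma$ is the proper time which light takes to go from the charge to
the field point and back. The finite part is
\begin{equation}
\pi\alpha\cdot\frac{11a^4}{1080\pi^2}\,{\rm diag}(3,1,1,1),
\end{equation}
which, unlike $T_{\rm self}$ in Eq.~(\ref{HHuni}), is isotropic.

For circular motion, Eqs.~(\ref{main2}), (\ref{vac}) and (\ref{circ}) give the
finite part
\begin{equation}
\pi\alpha\cdot\frac{\gamma^8\Omega^4v^2}{2160\pi^2}
{\small\begin{bmatrix}
100-66\gamma^{-2}&0&(50-47\gamma^{-2})/v&0\\
0&30-22\gamma^{-2}&0&0\\
(50-47\gamma^{-2})/v&0&40-22\gamma^{-2}&0\\
0&0&0&30-22\gamma^{-2}
\end{bmatrix}}
\end{equation}
in the rest frame of the charge. The matrix is that of the vacuum stress in
Eq.~(23) of Ref.~\cite{HH}, including the flux.

\section{Discussion}
\label{S6}

The agreement in powers noticed by Hirayama and Hara follows from covariance
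and dimensional analysis, since both stresses must have the form (\ref{nine}).
Section~\ref{rules} shows that even a numerical agreement of the finite parts
for uniform acceleration would mean little, because it could be arranged by
deforming the sphere. The relations of section~\ref{S5} are stronger. They
contain no fitted coefficient and hold at all separations, and
Eq.~(\ref{main1}) holds separately in each direction. The power $N^4$ is also
not free: it is the only power for which the classical quantity transforms
like the vacuum one under a conformal change of the metric (Appendix~B).

The origin of the relations is geometrical. The point-split vacuum stress is
that of isotropic radiation at rest with respect to the chord, with density
proportional to $r^{-4}$. The radar sphere is at rest with respect to the same
chord and has radius $r$. The red shift removes the Doppler factors of the
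Li\'enard-Wiechert fields and leaves the Coulomb energy density $e^2/8\pi r^4$.
The flux of Hacyan and Sarmiento appears because, by Eq.~(\ref{Uexp}), the
sphere moves relative to the charge when the acceleration changes.

This also bears on the suggestion of Mane. Equation~(\ref{vac}) shows that the
renormalized flux is not in general proportional to the radiation reaction
force. At an instant with $\ba'=0$ and $\ba'''\ne0$, for example, there is a
flux but no force. The force is contained instead in the term
$V^{0i}\simeq a'^i/(6\pi^2\sigma^2)$, which renormalization removes. In the
rest frame of the charge,
\begin{equation}
f^i=4\pi\alpha\lim_{\sigma\to0}\,4\pi r^2\,V^{0i}(\tau,\sigma)
\end{equation}
for every world line. This has Mane's form of coupling times area times flux,
with the area of the radar sphere.

Finally, we should state the limits of these results. They are identities
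between a classical field and a vacuum correlation function. They do not imply
that the classical field fluctuates, or that it would bring a detector to
equilibrium. The Planck factor arises from a Fourier transform in the radar
distance, with the pole treated as in Eq.~(\ref{spec}). For non-uniform
acceleration, the axial average discards terms which are present in the
physical stress, and Eq.~(\ref{force}) shows that the leading flux so discarded
is proportional to the radiation reaction force.

\begin{center}
\ \\
{\Large\bf Appendix A}\\[0.2cm]
---{\it Self-stress on an Arbitrary World Line}---
\end{center}

\noindent{\large{\bf A.1.} {\it Derivation of Eq.~(\ref{self})}}\\

We start from the expansion of the retarded field through order $\epsilon^2$,
which Hirayama and Hara obtained for a general world line by Dirac's method
[Eq.~(38) of Ref.~\cite{HH}]. At the point $(0,\epsilon\bn)$ of the rest frame
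we write $\bE=e\sum\bE_m\epsilon^m$ and $\bB=e\sum\bB_m\epsilon^m$, and set
$p=\bn\cdot\ba$, $q=\bn\cdot\ba'$ and $s=\bn\cdot\ba''$. With
Eq.~(\ref{derivs}), their expansion becomes
\begin{align*}
\bE_{-2}&=\bn,\qquad \bE_{-1}=-\tfrac12(p\bn+\ba),\qquad
\bE_0=\tfrac38(p^2-A)\bn+\tfrac34p\ba+\tfrac23\ba',\\
\bE_1&=\left(-\tfrac5{16}p^3+\tfrac9{16}pA+\tfrac18s+\tfrac23P\right)\bn
+\left(-\tfrac{15}{16}p^2+\tfrac3{16}A-\tfrac23q\right)\ba
-\tfrac43p\ba'-\tfrac38\ba'',\\
\bE_2&=\left[\tfrac{35}{128}p^4-\tfrac{45}{64}p^2A+\tfrac{15}{128}A^2
-\tfrac5{16}(ps+R)-\tfrac5{24}(q^2+Q)\right]\bn\\
&\quad+\left(\tfrac{35}{32}p^3-\tfrac{15}{32}pA+\tfrac5{16}s\right)\ba
+\tfrac56q\ba'+\tfrac{15}{16}p\ba''+\cdots,\\
\bB_{-2}&=\bB_{-1}=0,\qquad \bB_0=\tfrac12\bn\times\ba',\\
\bB_1&=-\tfrac12q\,\bn\times\ba-\tfrac34p\,\bn\times\ba'
-\tfrac14\ba\times\ba'-\tfrac13\bn\times\ba'',\\
\bB_2&=\tfrac54pq\,\bn\times\ba
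+\left(\tfrac{15}{16}p^2-\tfrac3{16}A\right)\bn\times\ba'
+\tfrac58p\,\ba\times\ba'+\tfrac18\bn\times\ba'''+\cdots .
\end{align*}
The dots denote terms even in $\bn$. In the finite part these multiply only
$\bE_{-2}$, and so average to zero. We use
\[
\overline{n^in^j}=\tfrac13\delta^{ij},\qquad
\overline{n^in^jn^kn^l}=\tfrac1{15}\left(\delta^{ij}\delta^{kl}
+\delta^{ik}\delta^{jl}+\delta^{il}\delta^{jk}\right),\qquad
\overline{p^4\{\bn\bn\}}=\tfrac4{35}A\{\ba\ba\}.
\]

Let juxtaposition of vectors denote their symmetrized tensor product, and put
\[
G=2\bn\bE_2+2\bE_{-1}\bE_1+\bE_0\bE_0+\bB_0\bB_0 .
\]
Then $\cE_{\rm self}$ is $e^2/8\pi$ times the trace of $\overline G$, and
$\Pi_{\rm self}$ is $-e^2/4\pi$ times its trace-free part. The terms of $G$
which are linear or cubic in $\ba$ and its derivatives are odd in $\bn$. The
quartic terms are
\[
\left(p^4-\tfrac94p^2A+\tfrac38A^2\right)\bn\bn
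+\left(4p^3-\tfrac94pA\right)\bn\ba
+\left(\tfrac32p^2-\tfrac3{16}A\right)\ba\ba .
\]
Their average has trace $\frac3{16}A^2$ and trace-free part
$\frac{99}{560}A\{\ba\ba\}$. The averages of the quadratic terms are as
follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&\mbox{trace}&\mbox{trace-free part}\\ \hline
2\bn\bE_2&0&\frac34\{\ba\ba''\}+\frac12\{\ba'\ba'\}\\
2\bE_{-1}\bE_1&\frac5{12}R&\frac{53}{120}\{\ba\ba''\}\\
\bE_0\bE_0&\frac49Q&\frac49\{\ba'\ba'\}\\
\bB_0\bB_0&\frac16Q&-\frac1{12}\{\ba'\ba'\}
\end{array}
\]
The flux is $e^2/4\pi$ times the sum of
\begin{align*}
\overline{\bn\times\bB_2}&=-\tfrac1{12}\ba'''-\tfrac14A\ba'+\tfrac1{12}P\ba,\\
\overline{\bE_{-1}\times\bB_1}&=-\tfrac7{24}A\ba'+\tfrac5{24}P\ba,\\
\overline{\bE_0\times\bB_0}&=-\tfrac1{20}A\ba'+\tfrac3{20}P\ba .
\end{align*}
Adding these contributions, we obtain Eq.~(\ref{self}).

\ \\
\noindent{\large{\bf A.2.} {\it The two stresses are not proportional}}\\

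Suppose that $T_{\rm self}=\lambda\pi\alpha\,T_{\rm vac}$, with a constant
$\lambda>0$, on an interval where $\ba\ne0$. The equation for $\Pi$ says that,
for some scalar $\xi$,
\begin{equation}
\ba\bm y=\xi\,{\bf 1}-\frac{31+\lambda}{36}\,\ba'\ba',\qquad
\bm y=\frac{99}{560}A\ba+\frac{143}{120}\ba''.
\label{Pieq}
\end{equation}
The eigenvalues of the left-hand side are $0$ and
$\frac12(\ba\cdot\bm y\pm|\ba||\bm y|)$, so the middle one is $0$. The middle
eigenvalue of the right-hand side is $\xi$. Hence $\xi=0$. Contracting
Eq.~(\ref{Pieq}) twice with any vector orthogonal to $\ba$ shows that $\ba'$ is
parallel to $\ba$. The direction of $\ba$ is thus constant, and with $a=|\ba|$
we have $Q=a'^2$ and $R=aa''$. The trace of Eq.~(\ref{Pieq}) gives
\begin{equation}
R=-\frac{27}{182}A^2-\frac{10}{429}(31+\lambda)Q<0 .
\label{Rneg}
\end{equation}
The equation for the energy density is
\[
(135-264\lambda)A^2+(300+144\lambda)R+(440+8\lambda)Q=0 .
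\]
Eliminating $R$, we get $K_1A^2+K_2Q=0$, where
\begin{align*}
K_1&=135-264\lambda-\tfrac{27}{182}(300+144\lambda),\\
K_2&=440+8\lambda-\tfrac{10}{429}(31+\lambda)(300+144\lambda).
\end{align*}
These do not vanish together, because $K_1<0$ for $\lambda\ge1$ and $K_2>0$ for
$0<\lambda<1$. Since $A\ne0$, it follows that $K_2\ne0$ and that $a'/a^2$ is
constant. Then $R=aa''=2a'^2\ge0$, which contradicts Eq.~(\ref{Rneg}).

\begin{center}
\ \\
{\Large\bf Appendix B}\\[0.2cm]
---{\it Conformally Flat Spacetimes}---
\end{center}

Consider the metric $\Phi^2\eta_{\mu\nu}$ on a region which contains the causal
diamond between $z_-$ and $z_+$, and write $\Phi_\pm=\Phi(z_\pm)$. The light
cones and the classical solutions $F_{\pm\mu\nu}$ are the same as in flat
spacetime, and so is the correlation function of $F_{\mu\nu}$ in the conformal
vacuum. We take components in the orthonormal frames $\Phi^{-1}\partial_\mu$,
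so that each field acquires the factor $\Phi^{-2}$ at its own point. The
elements of proper time become $\Phi_\pm d\tau_\pm$, and the inverse metric in
Eq.~(\ref{N}) acquires the factor $\Phi(x)^{-2}$. Therefore
\begin{equation}
V\to\frac{V}{\Phi_+^2\Phi_-^2},\qquad M\to\frac{M}{\Phi(x)^4},\qquad
N^2\to\frac{\Phi(x)^2}{\Phi_+\Phi_-}\,N^2 .
\end{equation}
The factor $\Phi(x)$ cancels from $N^mM$ only for $m=4$, and $N^4M$ then
transforms exactly as $V$ does. The new radar velocity still lies in the plane
of $k$ and $l$. Hence Eq.~(\ref{main1}) holds, with the same constant
$2\pi\alpha/3$, for arbitrary motion in a conformally flat spacetime. So does
Eq.~(\ref{main2}), with the average over $\bn$ taken as before.

As an example, take a charge at rest in de Sitter spacetime, with
$\Phi=-1/(Hx^0)$ and $z^0=-e^{-H\tau}/H$. Then
$\Phi_+\Phi_-r^2=H^{-2}\sinh^2(H\sigma/2)$, and the red-shifted energy density
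is $e^2H^4/[8\pi\sinh^4(H\sigma/2)]$. Its spectrum has the Planck factor of the
Gibbons-Hawking temperature $H/2\pi$~\cite{GH}.

\end{document}
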